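\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ds}{(-\Delta)^s}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional equations in Lipschitz epigraphs: a short proof]
{Fractional elliptic equations in Lipschitz epigraphs: a short proof of
regularity, uniqueness and monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dipierro, Soave and Valdinoci on
bounded positive solutions of $\Ds u=f(u)$ in a globally Lipschitz epigraph.
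All six of its assertions are derived from two elementary lemmas. In the
first a function is touched from above by a small power of $|x|$, and in the
second it is touched from below by a bump.
\end{abstract}

\maketitle

\section{Introduction}

Berestycki, Caffarelli and Nirenberg \cite{BCN} proved that, for reactions
such as $f(u)=u-u^3$, the Dirichlet problem for $-\Delta u=f(u)$ in a
Lipschitz epigraph has at most one bounded positive solution, and that this
solution is monotone. Dipierro, Soave and Valdinoci \cite{DSV} extended the
result to the problem
\begin{equation}\label{problem}
\begin{cases}
\Ds u=f(u) & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{in }\R^N\setminus\Omega,
\end{cases}
\end{equation}
where $s\in(0,1)$ and
\[
\Omega:=\{x=(x',x_N)\in\R^{N-1}\times\R:\ x_N>\varphi(x')\}.
\]
Here
\[
\Ds u(x):=\lim_{\varepsilon\to0^+}\int_{\R^N\setminus B_\varepsilon(x)}
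\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy ,
\]
the usual normalizing constant having been absorbed into $f$. The aim of this
note is to prove the main theorem of \cite{DSV} in a simpler way.

\subsection{Bounded solutions in globally Lipschitz epigraphs}

Throughout, $\varphi$ is Lipschitz in $\R^{N-1}$ with constant $K\ge0$. The
hypotheses on $f$ are those of \cite{DSV}: there are $0<t_0<t_1<\mu$ and
$\delta_0>0$ such that
\begin{itemize}
\item[($f1$)] $f$ is locally Lipschitz in $\R$, $f>0$ in $(0,\mu)$ and
$f\le0$ in $[\mu,+\infty)$;
\item[($f2$)] $f(t)\ge\delta_0t$ for $0\le t\le t_0$;
\item[($f3$)] $f$ is non-increasing in $(t_1,\mu)$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{DSV}}]\label{main}
Under these assumptions, every bounded solution $u$ of \eqref{problem} has the
following properties.
\begin{itemize}
\item[($i$)] $u<\mu$ in $\Omega$.
\item[($ii$)] $u(x)\to\mu$ uniformly as $\dist(x,\pa\Omega)\to+\infty$,
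$x\in\Omega$.
\item[($iii$)] $u(x)\ge c_1\min\{x_N-\varphi(x'),1\}^{2s}$ in $\Omega$, for
some $c_1>0$.
\item[($iv$)] $u\in C^{0,\alpha}(\R^N)$ for some $\alpha\in(0,s)$ depending
only on $N$, $s$ and $K$.
\item[($v$)] Problem \eqref{problem} has no other bounded solution.
\item[($vi$)] For each $a\in\R^{N-1}$ with $K|a|<1$,
\[
\pa_{x_N}u+\sum_{i=1}^{N-1}a_i\,\pa_{x_i}u>0\qquad\text{in }\Omega .
\]
\end{itemize}
\end{theorem}

In \cite{DSV}, assertion ($iii$) is stated near $\pa\Omega$, with an
unspecified exponent $\bar\rho>0$. The proof below gives $\bar\rho=2s$ in
every epigraph. When $K=0$ all vectors $a$ are allowed in ($vi$), which forces
$\pa_{x_i}u=0$ for $i<N$. Thus one also recovers the symmetry result of
\cite{DSV}.

\begin{corollary}
If $\Omega=\R^N_+$, a bounded solution of \eqref{problem} is a function of
$x_N$ alone, with positive derivative for $x_N>0$.
\end{corollary}

The original proof of Theorem \ref{main} uses a different tool for each
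assertion. Part ($i$) comes from a growth lemma of Silvestre \cite{Sil}, part
($ii$) from the first eigenfunction and the torsion function of a ball, and
part ($iii$) from a chain of Harnack inequalities. Part ($iv$) combines
interior estimates with a barrier built from the $s$-harmonic functions in
cones of Ba\~nuelos and Bogdan \cite{BB}. Parts ($v$) and ($vi$) are obtained
by the sliding method \cite{BN,BCN}, passing to the limit along translated
solutions and domains.

The closest later work is that of Liu and Chen \cite{LC}; see also
\cite{WC,CH}. They replace the limit equation by estimates of the singular
integral at approximate maximum points. In this way they obtain ($i$), ($ii$),
uniqueness and monotonicity in $x_N$ for the fractional $p$-Laplacian, with
$f$ merely continuous. For the last two properties they assume interior and
exterior ball conditions, and they quote the global H\"older estimate from
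other work. Bistable nonlinearities have recently been treated in \cite{BGWW}.

\subsection{The method and its sources}

Our proof uses no Harnack chain, eigenfunction, auxiliary Dirichlet problem or
sequence of translations, and it includes the H\"older estimate. It rests on
two lemmas.

Lemma \ref{above} is a maximum principle in which the negative part of the
function is kept as a remainder. It gives ($i$), both the boundary and the
interior part of ($iv$), and the sliding argument. The last of these takes the
following form: the supremum of the difference between a solution and a
translate of another one cannot be small and positive, so by continuity it is
never positive. Lemma \ref{below} gives ($ii$), ($iii$) and the strict sign in
($vi$).

Several ingredients are borrowed. Lemma \ref{above} is a
Phragm\'en--Lindel\"of argument in the spirit of \cite[Theorem 2.1]{BCN}. The
use of a very small power goes back to \cite{Sil}, and the idea of estimating
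the integral at a perturbed maximum point while sliding is in \cite{LC,WC}.
Lemma \ref{below} is a variant of the proof of the half Harnack inequality by
Ros-Oton and Serra \cite[Theorem 2.2]{RS2}. We keep the value at the contact
point on the right-hand side, which is what makes the eigenfunction
unnecessary. The interior step in ($iv$) is modelled on the nonlinear maximum
principle of Constantin and Vicol \cite{CV}.

\medskip

\noindent\textbf{Definitions and notation.}
As in \cite{DSV}, solutions are classical: $u$ is continuous in $\R^N$, and
$\Ds u(x)$ exists and equals $f(u(x))$ at each $x\in\Omega$. We write
$z^-:=\max\{-z,0\}$, and $L>0$ is a Lipschitz constant of $f$ in $[0,\mu]$. We
also set
\[
h(x):=x_N-\varphi(x'),\qquad \ell:=1+K,\qquad
\Sigma:=\{y\in\R^N:\ y_N\le-K|y'|\}.
\]
Then $\Omega=\{h>0\}$, the function $h$ is $\ell$-Lipschitz,
$h\ge\dist(\cdot,\pa\Omega)$ in $\Omega$, and
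\[
p+\Sigma\subset\R^N\setminus\Omega\qquad\text{for every }p\notin\Omega .
\]
Constants depend only on $N$, $s$, $K$ and $f$, unless otherwise stated.

We quote a single result, the interior Schauder theorem (see
\cite[Chapters 2 and 3]{FR} and \cite[Corollary 2.4]{RS1}). It is used only at
the very end, to know that the derivatives in ($vi$) exist and are continuous.
\begin{itemize}
\item[(S)] Let $w\in C(\R^N)$ be bounded and satisfy $\Ds w=g$ in an open set
$U$ pointwise, and hence in the viscosity sense. If
$g\in C^{0,\beta}_{\rm loc}(U)$, where $\beta\in(0,1)$ and $\beta+2s$ is not an
integer, then $w\in C^{\beta+2s}_{\rm loc}(U)$.
\end{itemize}

\medskip

\noindent\textbf{Organization of the paper.}
The two lemmas are proved in Section \ref{sec:lemmas}. Section \ref{sec:upper}
contains parts ($i$) and ($iv$) of Theorem \ref{main}, and Section
\ref{sec:rest} the remaining ones.

\section{Two pointwise maximum principles}\label{sec:lemmas}

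Both lemmas come from the following consequence of the definition. If $g\ge0$
in $\R^N$, $g(x)=0$ and $\Ds g(x)$ exists, then
\begin{equation}\label{touch}
\Ds g(x)=-\int_{\R^N}\frac{g(y)}{|x-y|^{N+2s}}\,dy .
\end{equation}

\begin{lemma}\label{above}
There are $\alpha\in(0,s)$ and $c_0>0$, depending only on $N$, $s$ and $K$,
with the following property. Let $p\in\R^N$ and let $z\in C(\R^N)$ be bounded.
Assume that $z\le0$ in $p+\Sigma$ and that $\Ds z$ exists wherever $z>0$. If
$H>0$ and $z(y)>H|y-p|^\alpha$ for some $y$, then there is $x\ne p$ such that
$z(x)>H|x-p|^\alpha$ and
\begin{equation}\label{eq:above}
\Ds z(x)\ge c_0H|x-p|^{\alpha-2s}+\int_{\R^N}\frac{z^-(y)}{|x-y|^{N+2s}}\,dy .
\end{equation}
In particular, taking $H$ small, if $\sup z>0$ then there is $x$ such that
\begin{equation}\label{eq:mp}
z(x)>0\qquad\text{and}\qquad
\Ds z(x)>\int_{\R^N}\frac{z^-(y)}{|x-y|^{N+2s}}\,dy .
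\end{equation}
\end{lemma}

\begin{proof}
We may take $p=0$. Let $\Phi(y):=|y|^\alpha$. By scaling and rotation,
$\Ds\Phi(x)=\gamma_\alpha|x|^{\alpha-2s}$ for $x\neq0$, where
\[
\gamma_\alpha=\frac12\int_{\R^N}
\frac{2-|e_N+y|^\alpha-|e_N-y|^\alpha}{|y|^{N+2s}}\,dy .
\]
The numerator is bounded in absolute value by $C\min\{|y|^2,|y|^s\}$ for all
$\alpha\in(0,s)$, so $\gamma_\alpha\to0$ as $\alpha\to0$ by dominated
convergence. On the other hand, for $x\ne0$,
\[
\int_\Sigma\frac{\Phi(y)}{|x-y|^{N+2s}}\,dy
\ge|x|^\alpha\int_{\Sigma\setminus B_{|x|}}\frac{dy}{(2|y|)^{N+2s}}
=2c_0|x|^{\alpha-2s},
\]
with $c_0>0$ independent of $\alpha$. We fix $\alpha$ so that
$\gamma_\alpha\ge-c_0$.

As $z$ is bounded, $z-H\Phi$ attains a maximum $M>0$ at some point $x$, and
$x\ne0$ because $z(0)\le0$. The function $g:=M+H\Phi-z$ is non-negative and
vanishes at $x$. Moreover $g\ge z^-$ in $\R^N$ and $g\ge H\Phi+z^-$ in
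$\Sigma$. Hence \eqref{touch} gives
\begin{align*}
\Ds z(x)&=H\gamma_\alpha|x|^{\alpha-2s}
+\int_{\R^N}\frac{g(y)}{|x-y|^{N+2s}}\,dy\\
&\ge H(\gamma_\alpha+2c_0)|x|^{\alpha-2s}
+\int_{\R^N}\frac{z^-(y)}{|x-y|^{N+2s}}\,dy. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{below}
There is $\Lambda>0$, depending only on $N$ and $s$, with the following
property. Let $w\in C(\R^N)$ be bounded and non-negative, and assume that
$\Ds w$ exists at each point of $\overline{B_r(x_0)}$. Then there is
$x\in\overline{B_r(x_0)}$ such that $w(x)\le w(x_0)$ and
\begin{equation}\label{eq:below}
\Ds w(x)+\int_{\R^N}\frac{w(y)}{(r+|y-x_0|)^{N+2s}}\,dy
\le\Lambda r^{-2s}w(x).
\end{equation}
\end{lemma}

\begin{proof}
By scaling, we may take $x_0=0$ and $r=1$. Denote the left-hand side of
\eqref{eq:below} by $Tw(x)$. If $g\ge0$ vanishes at $x\in\overline{B_1}$, then
\eqref{touch} and the inequality $|x-y|\le1+|y|$ give
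\begin{equation}\label{T}
Tg(x)=-\int_{\R^N}g(y)\left(\frac1{|x-y|^{N+2s}}
-\frac1{(1+|y|)^{N+2s}}\right)dy\le0 .
\end{equation}
Let $\psi(y):=\max\{1-|y|^2,0\}^3$. Since $\psi\in C^2_c(\R^N)$, the function
$T\psi$ is continuous. For $g=\psi$ and $|x|=1$ the inequality in \eqref{T} is
strict. Thus $T\psi<0$ near $\pa B_1$, and therefore $T\psi\le\Lambda\psi$ in
$\overline{B_1}$ for some $\Lambda>0$.

Let $\tau\in[0,w(0)]$ be the largest number such that $\tau\psi\le w$. Then
$w-\tau\psi$ vanishes at some $x\in\overline{B_1}$, where
$w(x)=\tau\psi(x)\le w(0)$. Using \eqref{T} with $g=w-\tau\psi$, we find
$Tw(x)\le\tau T\psi(x)\le\Lambda\tau\psi(x)=\Lambda w(x)$.
\end{proof}

\section{Upper bound and global H\"older regularity}\label{sec:upper}

From now on $u$ is a bounded solution of \eqref{problem}, and $\alpha$, $c_0$,
$\Lambda$ are the constants of Section \ref{sec:lemmas}.

\begin{proof}[Proof of Theorem \ref{main}-($i$)]
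If $\sup u>\mu$, then \eqref{eq:mp} with $z=u-\mu$ gives a point where $u>\mu$
and $f(u)>0$, against ($f1$). So $u\le\mu$. If $u(x)=\mu$ for some $x$, then
\eqref{touch} with $g=\mu-u\not\equiv0$ gives $f(\mu)>0$, again against
($f1$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-($iv$)]
\emph{Step 1) Decay at the boundary.} Let $F:=\max_{[0,\mu]}f$ and
$H:=\mu+F/c_0$. We claim that
\begin{equation}\label{decay}
u(y)\le H|y-p|^\alpha\qquad\text{for all }y\in\R^N,\ p\notin\Omega .
\end{equation}
Otherwise, Lemma \ref{above} with $z=u$ gives $x\in\Omega$ with
$H|x-p|^\alpha<u(x)<\mu$, so that $|x-p|<1$. Then \eqref{eq:above} yields
$f(u(x))\ge c_0H>F$, which is impossible.

\smallskip
\emph{Step 2) Increments.} Fix $\xi\in\R^N$, and set $w:=u(\cdot+\xi)-u$ and
$m:=\sup w$. Suppose that $m>2H|\xi|^\alpha$. By \eqref{decay}, we have
$w(y)\le H|\xi|^\alpha$ unless both $y$ and $y+\xi$ lie in $\Omega$. So we can
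apply \eqref{eq:mp} to $z=w-m/2$. At the resulting point $x$ we have
$0<w(x)\le m$ and, for every $R>0$,
\[
Lm\ge f(u(x+\xi))-f(u(x))\ge
\frac1{R^{N+2s}}\int_{B_R(x)}\Big(\frac m2-w(y)\Big)\,dy .
\]
Choose $R$ so that $|B_1|R^{-2s}=4L$. Since
\[
\int_{B_R(x)}w=\int_{B_R(x+\xi)}u-\int_{B_R(x)}u
\le\mu\,|B_R(\xi)\setminus B_R|\le C|\xi| ,
\]
we obtain $Lm\ge2Lm-C|\xi|$, that is, $m\le C|\xi|/L$.

In either case $m\le C\max\{|\xi|^\alpha,|\xi|\}$. As also $m\le\mu$, it
follows that $m\le C|\xi|^\alpha$ for every $\xi\in\R^N$, which is ($iv$).
\end{proof}

\section{Lower bounds, uniqueness and monotonicity}\label{sec:rest}

\subsection{Convergence to $\mu$ and growth from the boundary}

Given $x_0\in\Omega$, let $r:=h(x_0)/(2\ell)$, so that
$\overline{B_r(x_0)}\subset\Omega$. Lemma \ref{below} gives $x\in\Omega$ with
$0<u(x)\le u(x_0)$ and
\begin{equation}\label{lower}
f(u(x))+\int_{\R^N}\frac{u(y)}{(r+|y-x_0|)^{N+2s}}\,dy
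\le\Lambda r^{-2s}u(x).
\end{equation}
Both terms on the left are non-negative. The first gives ($ii$) and the second
gives ($iii$).

\begin{proof}[Proof of Theorem \ref{main}-($ii$)]
Let $\theta\in(0,\mu)$. By ($f1$) and ($f2$), the number
$\delta_\theta:=\inf_{0<t\le\theta}f(t)/t$ is positive. If $h(x_0)$ is so large
that $\Lambda r^{-2s}<\delta_\theta$, then \eqref{lower} gives
$f(u(x))<\delta_\theta u(x)$. Hence $\theta<u(x)\le u(x_0)<\mu$. Thus $u\to\mu$
uniformly as $h\to+\infty$, and ($ii$) follows.
\end{proof}

In particular, we can fix $A>0$ such that
\begin{equation}\label{A}
u>t_1\qquad\text{in }\{h\ge A\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}-($iii$)]
By \eqref{A}, it suffices to consider $0<h(x_0)<A$. In the unit ball centered
at $x_0+(A+\ell)e_N$ we have $h>A$, and hence $u>t_1$. So \eqref{lower} gives
\[
\Lambda r^{-2s}u(x_0)\ge t_1|B_1|\,(2A+\ell+1)^{-N-2s},
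\]
that is, $u(x_0)\ge c\,h(x_0)^{2s}$.
\end{proof}

\subsection{Uniqueness and monotonicity}

Fix $a\in\R^{N-1}$ with $\kappa:=1-K|a|>0$. Let $\nu:=(a,1)$ and
$u_t:=u(\cdot+t\nu)$. We have
\begin{equation}\label{shift}
h(y+t\nu)\ge h(y)+\kappa t\qquad\text{for all }y\in\R^N,\ t\ge0 .
\end{equation}
In particular, $\Ds u_t=f(u_t)$ in $\Omega$ for $t\ge0$.

\begin{lemma}\label{slide}
If $u$ and $v$ are bounded solutions of \eqref{problem}, then $v\le u_\tau$ in
$\R^N$ for every $\tau>0$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and let $m(t):=\sup_{\R^N}(v-u_t)$. We claim that there is
$\eta>0$, depending also on $\kappa\tau$, such that
\begin{equation}\label{gap}
m(t)\notin(0,\eta)\qquad\text{for every }t\ge\tau .
\end{equation}
The lemma follows from this claim. Indeed, $m$ is continuous by ($iv$), and
$\limsup_{t\to+\infty}m(t)\le0$ by ($i$), ($ii$) and \eqref{shift}. If
$m(\tau)$ were positive, $m$ would take a value in $(0,\eta)$ on
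$[\tau,+\infty)$.

To prove \eqref{gap}, let $t\ge\tau$ and $m(t)>0$. The function $z=v-u_t$
equals $-u_t\le0$ outside $\Omega$. So \eqref{eq:mp} gives $x\in\Omega$ with
$v(x)>u_t(x)$ and
\begin{equation}\label{key}
Lm(t)\ge f(v(x))-f(u_t(x))>
\int_{\R^N\setminus\Omega}\frac{u_t(y)}{|x-y|^{N+2s}}\,dy\ge0 .
\end{equation}
If $h(x)\ge A$, then $t_1<u_t(x)<v(x)<\mu$ by \eqref{A} and \eqref{shift}, and
\eqref{key} contradicts ($f3$). Hence $0<h(x)<A$.

Let $\sigma:=\kappa\tau/4$, and let $B$ be the ball of radius $\sigma/\ell$
centered at $(x',\varphi(x')-2\sigma)$. For $y\in B$ we have
$-3\sigma<h(y)<-\sigma$. Thus $y\notin\Omega$, while $h(y+t\nu)>\sigma$ by
\eqref{shift}. Also $|x-y|\le A+3\sigma$. By \eqref{key} and ($iii$),
\[
Lm(t)\ge c_1\min\{\sigma,1\}^{2s}\,|B_{\sigma/\ell}|\,(A+3\sigma)^{-N-2s}.
\]
The right-hand side does not depend on $t$, and \eqref{gap} is proved.
\end{proof}

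\begin{proof}[Proof of Theorem \ref{main}-($v$)]
Take $a=0$ and let $\tau\to0$ in Lemma \ref{slide}. This gives $v\le u$, and
the opposite inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-($vi$)]
Since $f$ is Lipschitz in $[0,\mu]$, part ($iv$) and finitely many applications
of (S) show that $u\in C^1(\Omega)$. For $t>0$, the function $w:=u_t-u$ is
non-negative, by Lemma \ref{slide} with $v=u$, and it satisfies $\Ds w\ge-Lw$
in $\Omega$. If $\overline{B_r(x_0)}\subset\Omega$, Lemma \ref{below} therefore
gives
\[
\int_{\Omega}\frac{w(y)}{(r+|y-x_0|)^{N+2s}}\,dy\le(L+\Lambda r^{-2s})\,w(x_0).
\]
We divide by $t$ and let $t\to0$. By Fatou's lemma,
\[
\int_{\Omega}\frac{\nabla u(y)\cdot\nu}{(r+|y-x_0|)^{N+2s}}\,dy
\le(L+\Lambda r^{-2s})\,\nabla u(x_0)\cdot\nu .
\]
The function $\nabla u\cdot\nu$ is continuous and non-negative in $\Omega$. It
is not identically zero, because $u(x_0+t\nu)\to\mu>u(x_0)$ as $t\to+\infty$.
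So the integral is positive, and $\nabla u(x_0)\cdot\nu>0$.
\end{proof}

\end{document}
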